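\documentclass[12pt,reqno]{amsart}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmm}{Main Theorem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cn}{{\C^n}}
\newcommand{\dla}{d\lambda_\alpha}
\newcommand{\fta}{F^2_\alpha}
\newcommand{\incn}{\int_\cn}
\newcommand{\D}{{\mathcal D}}
\newcommand{\re}{{\rm Re}}

\begin{document}

\title[Toeplitz products and Liouville's theorem]{Toeplitz products on the Fock space\\
and Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Park, and Zhu proved that, for nonzero $f$ and $g$ in the Fock space $\fta$ of $\cn$, the
operator $T_fT_{\overline g}$ is bounded exactly when $f=e^q$ and $g=ce^{-q}$ with $q$ linear
and $c\ne0$. We give a short proof that needs no factorization of entire functions. Boundedness
makes $f(z+u)g(z)$ constant in $z$ for every $u$, and one differentiation then determines $f$
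and $g$.
\end{abstract}

\maketitle

\section{Introduction}

For $z,w\in\cn$ put $z\cdot\overline w=z_1\overline w_1+\cdots+z_n\overline w_n$ and
$|z|^2=z\cdot\overline z$. Fix $\alpha>0$, write $dv$ for Lebesgue measure on $\cn$, and set
$$\dla(z)=\left(\frac\alpha\pi\right)^ne^{-\alpha|z|^2}\,dv(z).$$
The entire functions in $L^2(\cn,\dla)$ form a Hilbert space, the Fock space $\fta$, whose
reproducing kernel is
$$K_w(z)=K(z,w)=e^{\alpha z\cdot\overline w}.$$
The identity $h(z)=\langle h,K_z\rangle$ shows that the linear span $\D$ of the kernel
functions is dense in $\fta$, and that
\begin{equation}
\|K_z\|=e^{\frac\alpha2|z|^2},\qquad |h(z)|\le\|h\|\,e^{\frac\alpha2|z|^2}
\label{eq1}
\end{equation}
for all $z\in\cn$ and $h\in\fta$.

When $\varphi$ or $\overline\varphi$ belongs to $\fta$, the Toeplitz operator $T_\varphi$ is
defined on $\D$ by
$$T_\varphi h(w)=\incn\varphi(\zeta)h(\zeta)K(w,\zeta)\,\dla(\zeta).$$
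The integral converges absolutely by \eqref{eq1}. For $f,g\in\fta$, Lemma~\ref{lem1} below shows
that $T_{\overline g}$ maps $\D$ into itself and that $T_fT_{\overline g}$ maps $\D$ into the
entire functions. The product is called bounded if it extends from $\D$ to a bounded operator
on $\fta$.

Sarason \cite{S} asked when such products are bounded on the Hardy and Bergman spaces; see
\cite{V} for a survey. For the Fock space the question was answered by Cho, Park, and Zhu
\cite{CPZ}, and the aim of this note is to simplify the proof of their theorem. A linear
polynomial here means one of degree at most $1$.

\begin{thmm}[Cho, Park, and Zhu]
Suppose that $f,g\in\fta$ and that neither is the zero function. The product
$T_fT_{\overline g}$ is bounded on $\fta$ precisely when there are a complex linear polynomial
$q$ and a constant $c\ne0$ with $f=e^q$ and $g=ce^{-q}$.
\end{thmm}

The substance of the theorem is the necessity of the condition, which is proved in \cite{CPZ} in
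three stages. First, the Berezin transform and Liouville's theorem show that $fg$ is a nonzero
constant, so that $f$ has no zeros. Second, the factorization theorem for entire functions of
finite order, with a further argument when $n>1$, gives $f=e^q$ with $\deg q\le2$. Third, the
quadratic part of $q$ is excluded by testing the operator on suitable pairs of kernel functions.
The later extensions in one variable, to weighted Fock spaces by Bommier-Hato, Youssfi, and Zhu
\cite[Section 3]{BYZ} and to polyanalytic Fock spaces by Casseli \cite[Section 3]{C}, go through
the same three stages. Isralowitz \cite{I} studies bounded and invertible Toeplitz products by
another method, based on weighted norm inequalities for the Fock projection.

Our observation is that the second and third stages can be dropped if Liouville's theorem is
applied to $f(z+u)g(z)$ for every fixed $u$, and not just for $u=0$. Differentiating this
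product shows that $\nabla f$ is $f$ times a constant vector, so $f$ is an exponential. Zeros,
orders of growth, and quadratic forms play no part, and the argument is the same in all
dimensions.

This step is Lemma~\ref{lem3}. The other ingredients come from \cite{CPZ} and are proved again
here: the action of the product on kernel functions, the inequality \eqref{eq4}, and the
sufficiency of the condition. Pairs of points with a fixed difference also occur in \cite{CPZ}, in
the third stage. The use of Liouville's theorem to identify an exponential is familiar from the
study of weighted composition operators; compare \cite[Proposition 2.1]{L}.

\section{Proof of the Main Theorem}

We first compute the product on kernel functions. Since $fK_z$ need not belong to $\fta$, we
verify directly the reproducing formula that is required.

\begin{lem}
If $f,g\in\fta$ and $z\in\cn$, then $T_fK_z=fK_z$ and
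$T_{\overline g}K_z=\overline{g(z)}K_z$. Hence
\begin{equation}
T_fT_{\overline g}K_z(w)=f(w)\overline{g(z)}\,e^{\alpha w\cdot\overline z},\qquad w\in\cn.
\label{eq2}
\end{equation}
\label{lem1}
\end{lem}

\begin{proof}
The substitution $\zeta=w+\xi$ gives
$$T_fK_z(w)=\incn f(w+\xi)K_z(w+\xi)e^{-\alpha\xi\cdot\overline w}\,\dla(\xi).$$
The integrand is an integrable entire function of $\xi$, and $\dla$ is a radial probability
measure. By the mean value property the integral equals $f(w)K_z(w)$. Applying this to $g$ and
conjugating the defining integral, we get
$$T_{\overline g}K_z(w)=\overline{T_gK_w(z)}=\overline{g(z)K_w(z)}=\overline{g(z)}K_z(w).$$
The two formulas together give \eqref{eq2}.
\end{proof}

The pairs $(e^q,ce^{-q})$ in the Main Theorem are exactly the pairs $(AK_a,BK_{-a})$ with
$a\in\cn$ and $A,B\in\C\setminus\{0\}$: write $q(z)=q(0)+\alpha z\cdot\overline a$,
$A=e^{q(0)}$, and $c=AB$. For these symbols the product is a weighted translation.

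\begin{lem}
If $f=AK_a$ and $g=BK_{-a}$, then for all $h\in\D$ we have
\begin{equation}
T_fT_{\overline g}h(w)=A\overline B\,K_a(w)h(w-a)
\label{eq3}
\end{equation}
and $\|T_fT_{\overline g}h\|=|AB|e^{\frac\alpha2|a|^2}\|h\|$.
\label{lem2}
\end{lem}

\begin{proof}
For $h=K_z$, formula \eqref{eq3} is just \eqref{eq2}, and the general case follows by linearity.
The norm identity follows from
$$|K_a(w)|e^{-\frac\alpha2|w|^2}=e^{\frac\alpha2|a|^2}e^{-\frac\alpha2|w-a|^2}$$
and the translation invariance of $dv$.
\end{proof}

The converse rests on the following fact about arbitrary entire functions. We write
$\partial_j=\partial/\partial z_j$.

\begin{lem}
Let $f$ and $g$ be entire functions on $\cn$, neither identically zero. Suppose that
$z\mapsto f(z+u)g(z)$ is bounded for each fixed $u\in\cn$. Then $f=AK_a$ and $g=BK_{-a}$ for
some $a\in\cn$ and some nonzero constants $A$ and $B$.
\label{lem3}
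\end{lem}

\begin{proof}
By Liouville's theorem, $f(z+u)g(z)$ does not depend on $z$. Therefore
$$g(z)\,\partial_jf(z+u)+f(z+u)\,\partial_jg(z)=0$$
for all $z,u\in\cn$ and $1\le j\le n$. Fix a point $z$ with $g(z)\ne0$, and define $a\in\cn$ by
$\alpha\overline a_j=-\partial_jg(z)/g(z)$. Since $u$ is arbitrary,
$\partial_jf=\alpha\overline a_jf$ on all of $\cn$. Thus $fK_{-a}$ has zero gradient, so
$f=AK_a$ with $A\ne0$. The case $u=0$ says that $fg$ is constant, so $g=BK_{-a}$ with $B\ne0$.
\end{proof}

Here is the Main Theorem in the notation of this section.

\begin{thm}
Let $f$ and $g$ be nonzero elements of $\fta$. Then $T=T_fT_{\overline g}$ is bounded if and
only if $f=AK_a$ and $g=BK_{-a}$ for some $a\in\cn$ and some nonzero constants $A$ and $B$.
\label{thm4}
\end{thm}

\begin{proof}
The condition is sufficient by Lemma~\ref{lem2} and the density of $\D$. Conversely, if $T$ is
bounded, then \eqref{eq2} and \eqref{eq1} give
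$$|f(w)g(z)|e^{\alpha\re(w\cdot\overline z)}=|TK_z(w)|
\le\|T\|e^{\frac\alpha2|z|^2+\frac\alpha2|w|^2}.$$
With $w=z+u$ this reads
\begin{equation}
|f(z+u)g(z)|\le\|T\|e^{\frac\alpha2|u|^2},\qquad z,u\in\cn.
\label{eq4}
\end{equation}
The right side does not depend on $z$, so Lemma~\ref{lem3} applies.
\end{proof}

The proof of the Main Theorem is now complete. It also recovers the description of the bounded
products given in \cite{CPZ}.

\begin{cor}
If $f$ and $g$ are nonzero elements of $\fta$ and $T_fT_{\overline g}$ is bounded, then it is a
nonzero multiple of a unitary operator. In particular, it is not compact.
\end{cor}

\begin{proof}
By Theorem~\ref{thm4} and Lemma~\ref{lem2}, the product is a nonzero multiple of an isometry, so
its range is closed. By \eqref{eq2} it sends each $K_z$ to a nonzero multiple of $K_{z+a}$, so
its range is also dense.
\end{proof}

Lemma~\ref{lem3} likewise shortens the proof of Sarason's conjecture for the Fock space, which
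is given in \cite{BYZ} for $n=1$. The statement involves the Berezin transform
$$\widetilde{|f|^2}(z)=\incn|f(z+u)|^2\,\dla(u).$$

\begin{cor}
For nonzero $f,g\in\fta$, the operator $T_fT_{\overline g}$ is bounded if and only if the
function $\widetilde{|f|^2}\,\widetilde{|g|^2}$ is bounded on $\cn$.
\end{cor}

\begin{proof}
Suppose that the function is bounded by $M^2$. Both factors are positive, so both are finite,
and the translates $f(z+\cdot)$ and $g(z+\cdot)$ lie in $\fta$. Applying \eqref{eq1} to them at
the points $u$ and $0$, respectively, gives $|f(z+u)g(z)|\le Me^{\frac\alpha2|u|^2}$. The
operator is then bounded by Lemmas~\ref{lem3} and~\ref{lem2}.

Conversely, if the operator is bounded, then $f=AK_a$ and $g=BK_{-a}$. Hence
$f(z+\cdot)=f(z)K_a$ and $g(z+\cdot)=g(z)K_{-a}$, and the function equals the constant
$|AB|^2e^{2\alpha|a|^2}$.
\end{proof}

\section{Further Remarks}

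For $0<p<\infty$, the space $F^p_\alpha$ consists of the entire functions $h$ with
$$\|h\|_{p,\alpha}^p=\left(\frac{p\alpha}{2\pi}\right)^n
\incn|h(z)|^pe^{-\frac{p\alpha}2|z|^2}\,dv(z)<\infty.$$
The Main Theorem is extended to these spaces in \cite{CPZ} with the help of their duals. Our
proof carries over without duality.

\begin{thm}
Let $0<p<\infty$ and let $f$ and $g$ be nonzero elements of $F^p_\alpha$. Then
$T_fT_{\overline g}$ extends from $\D$ to a bounded operator on $F^p_\alpha$ if and only if
$f=AK_a$ and $g=BK_{-a}$ for some $a\in\cn$ and some nonzero constants $A$ and $B$.
\end{thm}

\begin{proof}
Put $U_ah(w)=e^{-\frac\alpha2|a|^2}K_a(w)h(w-a)$. The identity displayed in the proof of
Lemma~\ref{lem2} shows that $U_a$ is an isometry of $F^p_\alpha$. Taking $h=1$ gives
$\|K_a\|_{p,\alpha}=e^{\frac\alpha2|a|^2}$, and the sub-mean value inequality for
$|U_{-z}h|^p$ gives
$$|h(z)|e^{-\frac\alpha2|z|^2}=|U_{-z}h(0)|\le\|U_{-z}h\|_{p,\alpha}=\|h\|_{p,\alpha}.$$
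So \eqref{eq1} holds in $F^p_\alpha$. Lemma~\ref{lem1} and inequality \eqref{eq4} used no other
property of the space, and necessity follows from Lemma~\ref{lem3}. Sufficiency follows from
\eqref{eq3}, which says that the product agrees on $\D$ with a multiple of $U_a$.
\end{proof}

Finally, the hypothesis of Lemma~\ref{lem3} is needed only for $|u|<\delta$, where $\delta$ is
any positive number. The equations $\partial_jf=\alpha\overline a_jf$ are then obtained on a
ball, and they hold everywhere by the identity theorem. Thus $T_fT_{\overline g}$ is bounded as
soon as $f(w)g(z)$ is bounded on some set of the form $|z-w|<\delta$. The diagonal $z=w$, which
corresponds to the Berezin transform of the product, is not enough. As noted in \cite{CPZ},
symbols such as $f(z)=e^{\varepsilon z_1^2}$ and $g=1/f$, with $0<\varepsilon<\alpha/2$, give an
unbounded product with $fg=1$.

\end{document}
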